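# Exact Multifractal and Conducting States in Amorphous Carbon Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

In an amorphous carbon monolayer all atoms are alike, and the disorder lies in how they are connected. Measurements and simulations on finite samples suggest that such disorder leaves a multifractal, extended state at the band centre, and an emergent chiral symmetry has been conjectured to protect it. We prove three results for the equal-hopping model on arbitrarily large networks of five- to eight-membered rings. First, every amorphous network has a random decoration with an exact zero-energy state whose anomalous dimensions are $\Delta_q=\gamma q(1-q)$, for any prescribed $0<\gamma<2$. For $\gamma<1/4$, which includes the measured value, we also prove $\eta=-\Delta_2$. Second, there are disordered networks whose band-centre conductance stays above a constant at every length. Third, there are amorphous networks with a hard gap at the band centre. Topological disorder alone can therefore produce multifractality and evade localization, but the conjectured protection does not hold for all networks.

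## I. Introduction

Scaling theory predicts that generic disorder localizes every state of a two-dimensional (2D) electron system with time-reversal and spin-rotation symmetry [1]. Chiral symmetry is one way to avoid this outcome [2]. Graphene owes its chiral symmetry to its two sublattices, which odd rings destroy. Simulations of amorphous graphene have accordingly found insulating behaviour [3].

Monolayer amorphous carbon (MAC) [4] has reopened the question. SK *et al.* [5] report a multifractal state near $E=0$, with strength $\gamma\approx0.05$ in tunnelling maps and $\gamma\approx0.09$ in tight-binding samples of side 45 nm. They also find a diverging correlation length and the scaling relation $\eta=-\Delta_2$. They conjecture that pentagons and heptagons act as gauge fields that preserve an emergent chiral symmetry, so that a Wess–Zumino–Witten (WZW) term prevents localization. Finite samples cannot decide whether this behaviour can persist at all scales, or whether it must.

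Exact results exist for other kinds of disorder. Multifractal states that are exponentials of a height field are known for quasicrystals [6] and for Dirac fermions in a random vector potential [7], including a bipartite lattice version with variable hopping [8]. Correlated or nodal impurities can leave selected waves unscattered [9]. Connectivity alone can enforce a gap, as in amorphous semiconductors [10] and leapfrog polyhedra [11].

Here we carry these ideas into the tight-binding model of Ref. [5], which has equal hoppings, threefold coordination and no sublattice symmetry. The main new ingredient is a defect that exactly doubles a zero-energy wavefunction. To our knowledge, it gives the first provably multifractal eigenstate in this model. We also replace the finite-size evidence for delocalization by a bound valid at all sizes in an explicit family, and we give counterexamples to the general form of the conjecture.

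## II. Results

A *network* is a three-coordinated planar graph whose rings have 5 to 8 atoms and tile the plane, with bounded ring diameter and bounded atomic density. The Hamiltonian is $tA$, where $A$ is the adjacency matrix. Energies are in units of $|t|=2.7$ eV. A *zero mode* is a solution of $A\psi=0$, so its values on the three neighbours of each atom sum to zero.

Our starting point is that connectivity can imprint any slowly varying envelope on a zero mode.

**Lemma 1.** *Take any parent network, and any integer function $h$ on its atoms that changes by at most one across each bond. A local substitution produces a new network with a zero mode $\psi$ whose nonzero values at the junction replacing parent atom $v$ are $\pm2^{h(v)}$. Up to a factor, $\psi$ is the only zero mode that vanishes wherever $\psi$ does.*

To measure multifractality, divide the plane into squares of a fixed size, much larger than a parent ring, and take their side as the unit of length. Let $\mu(x)$ be the sum of $|\psi|^2$ over square $x$. In an $L\times L$ box define

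$$
P_q=\frac{\sum_x\mu(x)^q}{\big(\sum_x\mu(x)\big)^q},\qquad
\mathcal C(r)=\frac{\langle\mu(x)\mu(x+r)\rangle}{\langle\mu(x)\rangle^2}.
$$

The brackets denote a spatial average within one sample. Below, $o(1)$ tends to zero in probability as $L\to\infty$.

**Theorem 1 (exact multifractality).** *For every parent network and every $0<\gamma<2$, there is a random choice of $h$ in Lemma 1 for which $P_q=L^{-\tau_q+o(1)}$, with*

$$
\tau_q=\begin{cases}2(q-1)+\gamma q(1-q), & |q|\le\sqrt{2/\gamma},\\[2pt] (2+\gamma)q-2\sqrt{2\gamma}\,|q|, & |q|>\sqrt{2/\gamma}.\end{cases}\tag{1}
$$

*If $\gamma<1/4$, then for any separations $r=r(L)$ with $1\le|r|\le L$,*

$$
\mathcal C(r)=(L/|r|)^{2\gamma}L^{o(1)}.\tag{2}
$$

The anomalous dimension $\Delta_q=\tau_q-2(q-1)$ is thus exactly parabolic up to the termination points. The singularity spectrum is $f(\alpha)=2-(\alpha-2-\gamma)^2/4\gamma$ wherever this is non-negative. Equation (2) gives $\eta=2\gamma=-\Delta_2$.

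The state is not normalizable. It also survives a perturbation that removes every normalizable zero mode.

**Corollary.** *In Theorem 1, add independent on-site energies, uniform in $[-\delta,\delta]$, on the atoms where $\psi=0$. For every $\delta>0$, almost surely, $\psi$ remains a zero mode and no normalizable zero mode exists. Moreover, no energy interval around $E=0$ is spanned by orthonormal eigenstates $\phi_n$ obeying*

$$
\sum_n|\phi_n(x)\phi_n(y)|\le C_x\,e^{-|x-y|/\xi}\quad\text{for some finite }\xi.\tag{3}
$$

A second family shows delocalization directly in transport, with no added potential. It consists of graphene crossed by defect lines spaced $N$ atomic rows apart, with Stone–Wales bond rotations between them. The rotations can be chosen independently on a positive density of bonds.

Roll the sheet into a cylinder along the lines, and attach one wide-band channel to each of the $m$ bonds cut at either end. Let $\mathcal L$ be the number of atoms divided by $m$, which is proportional to the length. Let $g_\varepsilon$ be the Landauer conductance, in conductance quanta, averaged over a Lorentzian of half-width $\varepsilon$ about $E=0$.

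**Theorem 2 (conduction at every length).** *For $N=8,14,20,\dots$, every circumference that is a multiple of $4N$ rows, and every realization of the rotations,*

$$
g_\varepsilon\ge\frac1{2N^2}\qquad\text{whenever}\qquad 0\le\varepsilon\le\frac1{N^2\mathcal L}.\tag{4}
$$

At $\varepsilon=0$ the bound holds for all lengths. At finite energy resolution, the distance over which the network conducts grows at least as $1/\varepsilon$.

The third family is insulating. To form the *leapfrog* of a parent network, draw inside each parent ring a ring of the same size, with one atom facing each parent bond. Then join the atoms that face each other across a parent bond. Each parent atom becomes a hexagon, and the parent's arrangement of pentagons, heptagons and octagons is retained.

**Theorem 3 (hard gap).** *Suppose every parent ring is within $\ell$ adjacent rings of a non-hexagonal ring. Then the leapfrog has no spectrum in $|E|<E_\ell$, where $E_\ell>0$ depends only on $\ell$. One may take $E_0=0.025$, or about 67 meV.*

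The hypothesis says only that the parent's crystallites have bounded size.

## III. Discussion

The networks of Theorem 3 have the ingredients invoked in the main text of Ref. [5]: threefold coordination, purely off-diagonal hopping and a disordered arrangement of disclinations. The disclinations may be arbitrarily dilute, which is where a continuum gauge description should work best. Yet there are no states near $E=0$. These ingredients therefore do not imply a protected critical state. This agrees with the known anomaly of the chiral symmetry behind the WZW term, which is exact on the surfaces of three-dimensional topological phases [12].

The proportion of hexagons does not decide the outcome either:

- In Theorem 1 it is 76–77% when the doubling defects are sparse.
- In Theorem 2 it is $(2N-6)/(2N+1)$ before the rotations, or 76% for $N=14$.
- In Theorem 3 it is $(2+p)/3$ for a parent with hexagon fraction $p$, or 76% for $p=0.28$.

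All three values lie in the range 71–89% simulated in Ref. [5].

Theorem 1 also limits what multifractal data can establish. The measured and simulated values of $\gamma$ both occur exactly, together with $\eta=-\Delta_2$, and so does every nearby value. These signatures alone cannot identify a WZW fixed point.

Our networks are constructed, and their disorder is correlated. We have not relaxed their geometry or shown that growth produces them, and the infinite-size behaviour of the melt-quenched ensemble of Ref. [5] remains open. Multifractality and conduction are proved in different families. Theorem 1 concerns a single eigenstate, which occupies about 15% of the atoms, and not the broadened local density of states. At $\delta=0$ we have not excluded additional zero modes.

## IV. Conclusion

Purely topological disorder in a 2D carbon network can support an exactly multifractal state at $E=0$, and it can leave a conductance that does not decay with length. It can also open a hard gap at the same hexagon content. An explanation of criticality in MAC must therefore use information about how its rings are arranged.

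## V. Methods

**Proof of Lemma 1.** We first build a skeleton whose vertices are the atoms with $\psi\ne0$. Each skeleton edge $xy$ joins opposite values and is subdivided by a midpoint atom $[xy]$. All midpoints and all other added atoms have $\psi=0$, and we call them *nodal*.

*Junctions.* Replace parent atom $v$ by a skeleton hexagon $z_1\dots z_6$, labelled anticlockwise, with $\psi(z_i)=(-1)^i2^{h(v)}$. The edges $z_1z_2$, $z_3z_4$ and $z_5z_6$ face the three parent bonds. Bond their midpoints to one central nodal atom, which makes three hexagonal rings. The other three midpoints, called corners, each keep a free bond.

*Links.* Consider a parent bond $v\tilde v$ with $h(\tilde v)\ge h(v)$, and measure $\psi$ in units of $2^{h(v)}$. The link is symmetric about the bond axis. A prime denotes the mirror atom, which has the opposite value, and every instruction below includes its mirror image.

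The facing junction edges are $zz'$ and $\tilde z\tilde z'$, with $\psi(z)=-1$. The atom $\tilde z$ opposite $z$ has positive value, because both junctions are labelled anticlockwise. Add skeleton atoms $u,w$ with $\psi(u)=1$ and $\psi(w)=-\psi(\tilde z)$, and skeleton edges $zu$, $w\tilde z$, $uu'$ and $ww'$. This makes one octagon at each end.

If $h(\tilde v)=h(v)$, add the skeleton edge $uw$ and bond $[uu']$ to $[ww']$. This makes two pentagons. The result is a piece of the 5-5-8 line defect, which is known to bind zero modes [13].

*The doubling link.* If $h(\tilde v)=h(v)+1$, use the following atoms instead. The coordinates specify a planar drawing, with the mirror axis vertical through the origin.

| Atom | $u$ | $a$ | $b$ | $c$ | $d$ | $e$ | $s$ | $w$ |
|---|---|---|---|---|---|---|---|---|
| $\psi$ | 1 | −1 | 1 | 1 | −1 | 1 | 0 | −2 |
| Position | (3,0) | (3,1) | (1,1) | (3,2) | (2,2) | (1,2) | (2,3) | (2,4) |

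1. Add the skeleton edges $ua$, $ab$, $ac$, $bd$, $cd$, $de$, $bb'$ and $ee'$.
2. Bond the nodal atom $s$ directly to $c$, $e$ and $w$.
3. Add the bonds $[uu']$–$[bb']$, $[ab]$–$[cd]$, $[bd]$–$[b'd']$, $[de]$–$[d'e']$ and $[ee']$–$[ww']$.
4. On the outside, bond a new nodal atom $y$ to $[ac]$ and $[w\tilde z]$.

The faces are then divided as follows, with midpoints counted in the perimeter.

| Face | Perimeter | Resulting rings |
|---|---|---|
| $u\,a\,b\,b'a'u'$ | 12 | 7, 7 |
| $a\,b\,d\,c$ | 8 | 5, 5 |
| $b\,d\,e\,e'd'b'$ | 12 | 5, 6, 5 |
| $c\,d\,e\,s$ | 6 | 6 |
| $e\,s\,w\,w's'e'$ | 8 | 5, 5 |
| $y\,[ac]\,c\,s\,w\,[w\tilde z]$ | 6 | 6 |

*Filling.* A parent $n$-ring has now become a hole with four free bonds per side. Along a plain link they belong to a corner, $[zu]$, $[uw]$ and $[w\tilde z]$. Their boundary spacings, up to the next corner, are $2,2,2,2$. Along a doubling link they belong to a corner, $[zu]$, $[ua]$ and $y$, with spacings $2,2,3,3$.

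Fill the hole with a nodal flake made of an $n$-ring and three surrounding belts of hexagons. This flake has $4n$ free bonds, with spacings 1 or 2. Join the two sets of free bonds in cyclic order. Each new ring consists of two joining bonds and one spacing from each boundary, so it has 5, 6 or 7 atoms. Every atom now has three bonds.

*The zero mode.* Skeleton atoms have only nodal neighbours. Each midpoint sees two opposite values and a zero. The atom $s$ sees $1+1-2=0$. The remaining atoms see only zeros, so $A\psi=0$.

Conversely, take a zero mode that vanishes on the nodal atoms. The midpoint equations and the equations at $s$ fix all ratios between its skeleton values, which proves uniqueness. ∎

Without doubling links there are on average 79 rings and 158 atoms per parent ring. Of these, 60 or 61 rings are hexagons and 24 atoms carry $\psi$. This gives the percentages quoted above.

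**Proof of Theorem 1.** We use the following result of Daviaud [14]. Let $\Phi$ be the discrete Gaussian free field with zero boundary values in a square of side proportional to $L$, with covariance equal to the random-walk Green's function. Consider a concentric subsquare of fixed relative size. For $0<s<1$, the number of its sites with $\Phi\ge2s\sqrt{2/\pi}\,\ln L$ is $L^{2(1-s^2)+o(1)}$.

Now take $\Phi$ on all of $\mathbb Z^2$, pinned at one site, and put $F=\sqrt{\pi\gamma}\,\Phi$. Its increments have variance $O(\ln(2+|x-y|))$, so almost surely $F$ grows at most logarithmically. For $x\in\mathbb R^2$ define

$$
\tilde F(x)=\min_{y\in\mathbb Z^2}\big[F(y)+|x-y|\big],\qquad h(v)=\big\lfloor\tilde F(v)/\ln4\big\rfloor .
$$

The function $\tilde F$ has slope at most one, so $h$ meets the hypothesis of Lemma 1. Each unit square contains a whole junction and boundedly many atoms. Hence $\mu(x)$ lies between two constant multiples of $e^{\tilde F(x)}$.

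On $\mathbb Z^2$ we have $\tilde F\le F$. For large $\lambda$,

$$
\Pr\big[F(x)-\tilde F(x)>\lambda\big]\le\sum_{y\neq x}\exp\!\Big[-\frac{(\lambda+|x-y|)^2}{C\ln(2+|x-y|)}\Big]\le C'e^{-\lambda^{3/2}}.
$$

A union bound gives $\mu(x)=e^{F(x)}L^{o(1)}$, uniformly on the concentric box of side $3L$.

Enclose this box in one of side $5L$. Move the pinning site to the outer boundary, which changes $F$ only by a constant. By the Markov property, $F$ is a zero-boundary field plus an independent harmonic function. On the $3L$ box, differences of the harmonic part have bounded variance, so its oscillation is $O(\sqrt{\ln L})$. Constants cancel from $P_q$ and $\mathcal C$. We may therefore use the zero-boundary field, for which

$$
\operatorname{Cov}\big(F(x),F(y)\big)=2\gamma\ln\frac{L}{1+|x-y|}+O(1).\tag{5}
$$

By Daviaud's theorem, $L^{2(1-s^2)+o(1)}$ sites have $F\ge2s\sqrt{2\gamma}\ln L$. For $s>1$, a union bound shows that with high probability there are none. The same statements hold for $-F$. Splitting the sum into finely spaced levels gives

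$$
\frac{\ln\sum_xe^{qF(x)}}{\ln L}\to\max_{0\le s\le1}\Big[2(1-s^2)+2s\sqrt{2\gamma}\,|q|\Big].
$$

The maximum is $2+\gamma q^2$ for $|q|\le\sqrt{2/\gamma}$, and $2\sqrt{2\gamma}|q|$ otherwise. At $q=1$ it is $2+\gamma$. This proves Eq. (1), which is the spectrum found for the random vector potential [7].

For Eq. (2), let $Z=\langle e^{F(x)+F(x+r)}\rangle$. By Eq. (5), $\mathbb EZ$ is of order $L^{2\gamma}(L/|r|)^{2\gamma}$. The second moment contains four cross-covariances, and Hölder's inequality gives

$$
\frac{\mathbb EZ^2}{(\mathbb EZ)^2}\le\frac C{L^2}\sum_{|x|\le3L}\Big(\frac L{1+|x|}\Big)^{8\gamma}=O(1)\qquad(\gamma<1/4).
$$

By the Paley–Zygmund and Markov inequalities, $Z/\mathbb EZ$ lies between two positive constants with probability bounded away from zero. As a function of the underlying independent standard Gaussians, $\ln Z$ has Lipschitz constant $O(\sqrt{\ln L})$. Gaussian concentration then gives $Z=L^{o(1)}\mathbb EZ$. Dividing by $\langle e^F\rangle^2=L^{2\gamma+o(1)}$ proves Eq. (2). ∎

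**Proof of the Corollary.** Let $H$ include the on-site energies. They vanish on the support of $\psi$, so $H\psi=0$.

Fix a nodal atom $x$ and all the other on-site energies. Suppose $\phi$ and $\phi'$ are normalizable zero modes for two different values $V$ and $V'$ at $x$. Self-adjointness gives $(V-V')\overline{\phi'(x)}\phi(x)=0$. Thus at most one value of $V$ admits a normalizable zero mode that is nonzero at $x$.

Almost surely, then, every normalizable zero mode vanishes on all nodal atoms. By Lemma 1 it is a multiple of $\psi$. But $\psi$ is not normalizable, because $\tau_2>0$. So no such mode exists.

Suppose Eq. (3) holds in an interval around zero. Choose a smooth function $\chi$ supported there, with $\chi(0)=1$. Its Chebyshev coefficients decay faster than any power, $H$ has finite range, and $\psi$ grows at most polynomially. The expansion of $\chi(H)$ can therefore be applied to $\psi$ term by term, which gives

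$$
\psi=\chi(H)\psi=\sum_n\chi(E_n)\,\phi_n\,\langle\phi_n,\psi\rangle .
$$

Equation (3) makes the last sum absolutely convergent at each atom. Now $E_n\langle\phi_n,\psi\rangle=\langle\phi_n,H\psi\rangle=0$, and every $E_n$ is nonzero. Hence $\psi=0$, a contradiction. ∎

**Proof of Theorem 2.** *The network.* Draw graphene as rows $n\in\mathbb Z$ of horizontal dimers. The left atom of each dimer is bonded to its partner and to one right atom in each of rows $n\pm1$. Insert two kinds of line.

- *Seams, at rows $0,\pm2N,\dots$* Subdivide every dimer in the two adjacent rows by a new atom, and join each vertically facing pair of new atoms. This is a line of inverse Stone–Wales defects [15], each with two pentagons and two heptagons.
- *Rotated rows, at $\pm N,\pm3N,\dots$* Turn every dimer by 90°. This gives two pentagons and one octagon per dimer.

*The zero mode.* Let $\omega=e^{2\pi i/3}$. For $1\le n\le N$, give the left atoms of row $n$ the value $\omega^{2-n}$ and the right atoms the value $\omega^{n-2}$. Give row 0 the value zero and the added atoms of row 1 the value $-1$. Extend $\psi$ so that it is odd about every seam and even about every rotated row. Its period is $4N$ rows.

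Up to these reflections, the neighbour sums are as follows.

| Atom | Sum over neighbours |
|---|---|
| Row 0 | two opposite values and a zero |
| Original atom of row 1 | $0+1-1$ |
| Added atom of row 1 | $\omega+\omega^2+1$ |
| Rows 2 to $N-1$ | $1+\omega+\omega^2$ |
| Row $N$, where $\psi=1$ since $N\equiv2\pmod 3$ | $\omega+\omega^2+1$ |

All of them vanish.

*The current.* Cut both ends along vertical lines through the dimers of the odd rows, passing just left of the added atoms. The circumference is then $2m$ rows, and $|\psi|=1$ at both ends of each cut bond. The bond currents $\operatorname{Im}(\bar\psi_{\rm left}\psi_{\rm right})$ in rows $1,3,\dots,N-1$ are $\sqrt3/2$ times the sequence $1,-1,0,1,-1,0,\dots,1$. The reflections preserve them. The total current is therefore

$$
J=\sqrt3\,m/N .
$$

*The disorder.* Between the lines, one bond at each atom joins equal values. The pattern $\omega^{\pm(n-2)}$ is invariant under a half-turn about the centre of such a bond. A Stone–Wales rotation makes the bond's two atoms exchange a pair of neighbours related by this half-turn. It therefore changes no neighbour sum.

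We allow any set of such rotations in the interior of the sample, provided the four rings around each bond are hexagons and no ring is used twice. Neither $\psi$ nor $J$ changes.

*The conductance.* Let $W$ map each channel to its contact atom, and let $A$ now denote the adjacency matrix of the sample. At energy $z$, incoming amplitudes $a$ and outgoing amplitudes $b=S(z)a$ are related by

$$
(z-A+iWW^{T})\phi=2iWa,\qquad b=a-W^T\phi .\tag{6}
$$

At $z=0$ these contacts are equivalent to semi-infinite chains with unit hopping. Equation (6) implies $\|b\|^2=\|a\|^2-\operatorname{Im}z\,\|\phi\|^2$, so $S$ is an analytic contraction in the upper half-plane.

Let $\psi_0$ and $\psi_1$ be the values just inside and just outside the cut bonds. Then $\psi$ solves Eq. (6) at $z=0$, with

$$
a=\tfrac12(\psi_0-i\psi_1),\qquad b=-\tfrac12(\psi_0+i\psi_1).
$$

At each end $j$ we have $\|a_j\|^2+\|b_j\|^2=m$. At one end, labelled 2, we also have $\|b_2\|^2-\|a_2\|^2=J$. Hence $\|b_2\|-\|a_2\|\ge J/\sqrt{2m}$.

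Keep $a$ fixed, set $z=i\varepsilon$ with $\varepsilon>0$, and write $\phi=\psi+\zeta$. Then $(i\varepsilon-A+iWW^T)\zeta=-i\varepsilon\psi$. The imaginary part of the inner product with $\zeta$ gives

$$
\|W^T\zeta\|^2\le\varepsilon\|\psi\|\|\zeta\|-\varepsilon\|\zeta\|^2\le\varepsilon m\mathcal L/4 .
$$

The output at end 2 is $S_{21}a_1+S_{22}a_2$, and it differs from $b_2$ by at most $\|W^T\zeta\|$. Since $\|S_{22}\|\le1$ and $\|a_1\|\le\sqrt m$,

$$
\|S_{21}(i\varepsilon)\|\ge\frac{\sqrt{3/2}}N-\frac{\sqrt{\varepsilon\mathcal L}}2\ge\frac{0.72}N .
$$

By the Poisson formula, $S_{21}(i\varepsilon)$ is the Lorentzian average of $S_{21}(E)$. The conductance $\operatorname{Tr}S_{21}^\dagger S_{21}$ is convex in $S_{21}$, so Eq. (4) follows. The case $\varepsilon=0$ follows by continuity, because $S$ is rational and bounded. ∎

**Proof of Theorem 3.** Finite leapfrog polyhedra with a face size not divisible by three have no zero eigenvalue [11]. We use a sum of squares in the spirit of that work, and add a local argument that makes the bound independent of size.

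Call the rings drawn inside the parent rings *covering rings*. Each atom lies on exactly one. Write $A=C+M$, where $C$ contains the bonds of the covering rings. The remaining bonds form a perfect matching, so $M^2=1$.

Every other ring is a hexagon whose bonds alternate between $C$ and $M$. Split each such hexagon into its two triples of alternate atoms, and let $T\phi$ list the sums of $\phi$ over all triples. Each atom lies in two triples. The pairs within triples are exactly the ends of paths made of one $C$ bond and one $M$ bond. Therefore

$$
T^\dagger T=2+MC+CM=MA+AM .
$$

It follows that

$$
\|T\phi\|^2\le2\|\phi\|\,\|A\phi\|,\qquad C^2-1=A^2-T^\dagger T .\tag{7}
$$

Call an atom $x$ *controlled* if, for every $\phi$, the value $\phi(x)$ is a fixed linear combination of nearby entries of $A\phi$ and $T\phi$.

On a covering $n$-ring, the eigenvalues of $C^2-1$ are $4\cos^2(2\pi j/n)-1$. For $n=5,7,8$ their moduli exceed 0.55. By Eq. (7), all atoms of these rings are controlled.

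Control also passes from any covering ring to an adjacent hexagonal covering ring:

1. Let $x,x'$ be consecutive atoms of the controlled ring. The entries of $A\phi$ at $x$ and $x'$ control their matching partners $y$ and $y'$.
2. In the hexagon $x\,x'y'z'z\,y$, the triples $\{x,y',z\}$ and $\{x',z',y\}$ control $z$ and $z'$.
3. The entry of $A\phi$ at $z$ controls the next atom along the covering ring through $y$ and $z$.
4. Repeating these steps on the other side of $x$ controls five consecutive atoms of that ring.
5. The sixth is controlled by Eq. (7), because $[(C^2-1)\phi]_i=\phi_{i-2}+\phi_i+\phi_{i+2}$ along the ring.

After at most $\ell$ such passages every atom is controlled, with range and coefficients bounded in terms of $\ell$. Squaring and summing over atoms gives, for normalizable $\phi$,

$$
\|\phi\|^2\le c_\ell\big(\|A\phi\|^2+\|T\phi\|^2\big)\le c_\ell\big(\|A\phi\|^2+2\|\phi\|\|A\phi\|\big).
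$$

Hence $\|A\phi\|\ge E_\ell\|\phi\|$ for some $E_\ell>0$.

For $\ell=0$, apply Eq. (7) to approximate eigenvectors at an energy $E$ in the spectrum. Since $\|T\|^2\le6$, we obtain $0.55\le E^2+\sqrt{12|E|}$. This inequality fails for $|E|\le0.025$. ∎

## References

[1] E. Abrahams, P. W. Anderson, D. C. Licciardello and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).

[2] F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[3] D. Van Tuan *et al.*, Phys. Rev. B **86**, 121408 (2012).

[4] C.-T. Toh *et al.*, Nature **577**, 199 (2020).

[5] R. SK *et al.*, *Quantum Criticality in Monolayer Amorphous Carbon*, arXiv:2605.14349.

[6] B. Sutherland, Phys. Rev. B **34**, 3904 (1986); P. Repetowicz, U. Grimm and M. Schreiber, arXiv:cond-mat/9805321; N. Macé *et al.*, arXiv:1706.06796.

[7] A. W. W. Ludwig, M. P. A. Fisher, R. Shankar and G. Grinstein, Phys. Rev. B **50**, 7526 (1994); C. Chamon, C. Mudry and X.-G. Wen, Phys. Rev. Lett. **77**, 4194 (1996).

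[8] Y. Hatsugai, X.-G. Wen and M. Kohmoto, Phys. Rev. B **56**, 1061 (1997).

[9] D. H. Dunlap, H.-L. Wu and P. W. Phillips, Phys. Rev. Lett. **65**, 88 (1990); M. Hilke, arXiv:cond-mat/0306227; Y.-P. Wang, J. Ren and C. Fang, arXiv:2404.16927; see also *One-Dimensional Extended States in Partially Disordered Planar Systems*, arXiv:cond-mat/9806206.

[10] D. Weaire and M. F. Thorpe, Phys. Rev. B **4**, 2508 (1971).

[11] D. E. Manolopoulos, D. R. Woodall and P. W. Fowler, J. Chem. Soc. Faraday Trans. **88**, 2427 (1992); P. W. Fowler and K. M. Rogers, *ibid.* **94**, 2509 (1998).

[12] A. P. Schnyder, S. Ryu, A. Furusaki and A. W. W. Ludwig, Phys. Rev. B **78**, 195125 (2008); for a review, see *Disordered Dirac-Weyl Fermions*, arXiv:2612.27341.

[13] M. Phillips and E. J. Mele, arXiv:1410.4433.

[14] O. Daviaud, Ann. Probab. **34**, 962 (2006).

[15] M. T. Lusk and L. D. Carr, Phys. Rev. Lett. **100**, 175503 (2008).
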